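# Unification in pseudocomplemented distributive lattices: a short proof and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the unification type of every unification problem in every variety of pseudocomplemented distributive lattices. Cabrer's treatment uses an unbounded chain of unifiers for each of ten configurations. We replace these by one lifting lemma and two pigeonhole arguments. His theorems on the types of the varieties and on Stone algebras follow exactly as stated. His formula for individual problems in the larger varieties is false: it assigns type 0 to a seven-element poset that has a most general unifier. We prove the correct classification, for all problems.

## 1. Introduction

The nontrivial varieties of pseudocomplemented distributive lattices form a chain
$$\mathbf B_0\subset \mathbf B_1\subset\mathbf B_2\subset\dots\subset\mathbf B_\omega$$
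(Lee [4]). All are locally finite. The first two consist of the Boolean algebras and the Stone algebras.

**Previous results.** Ghilardi [3] showed that $\mathbf B_\omega$ has unification type 0; a slip in his proof is repaired in [2]. Bova and Cabrer [1] classified individual problems for bounded distributive lattices. Cabrer [2] states the following results, numbered as in the arXiv version.

* Theorem 4.2: $\mathbf B_0$ has type 1, and every other $\mathbf B_n$ has type 0.
* Theorem 5.2: a problem in $\mathbf B_1$ has type 1 if every principal down-set of its dual poset is a lattice, and type 0 otherwise.
* Theorems 7.5 and 8.8: for $2\le n\le\omega$, a problem in $\mathbf B_n$ has type 0 unless all maximal "$n$-connected" subsets of its dual poset are duals of projective algebras. In that case its type is the number of these subsets.

I know of no other proof, and of no earlier correction. The type 0 assertions in [2] rest on Baader's chain criterion and on ten lemmas (5.1, 7.1–7.3, 8.1–8.6). For seven of these the verification is omitted.

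**What is new.**

1. Theorem 1 classifies all problems in all the varieties $\mathbf B_n$, $n\geq1$. Its proof, in Sections 3 and 4, uses no chains of unifiers and does not distinguish the ten configurations. It contains Theorems 4.2 and 5.2 of [2].
2. Theorems 7.5 and 8.8 of [2] cannot be proved as stated: Example 8 refutes them for every $2\le n\le\omega$. Theorem 1 replaces them.
3. Proposition 9 recovers the finite-type half of those two theorems and all nine of their case lemmas. It is not needed for Theorem 1.

No lemma of [2] is assumed, but three ideas are borrowed. The poset $Z*W$ below is Cabrer's special product. Changing a section one point at a time comes from his Lemma 6.6. Labelling joins of many copies of two elements by two competing upper bounds is Ghilardi's idea.

## 2. Setting and statement

Every nontrivial finite Boolean algebra is projective, so every solvable problem in $\mathbf B_0$ has type 1. From now on fix $1\le n\le\omega$. When $n=\omega$, conditions such as $|S|<n$ hold for every finite set $S$.

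All posets are finite and nonempty. The *support* $s(x)$ of an element is the set of minimal elements below it. An *$n$-poset* is a poset whose supports all have size at most $n$. A *morphism* is a monotone map $v$ with $s(v(w))=v(s(w))$ for all $w$. An $n$-poset is called *projective* if it satisfies

> $(*_n)$ Whenever $|s(x)\cup s(y)|\le n$, the join $x\vee y$ exists and has support $s(x)\cup s(y)$.

We use the same background as [2].

* The nontrivial finite algebras in $\mathbf B_n$ form a category dual to that of $n$-posets (Priestley [5], with [4]).
* Such an algebra is projective in $\mathbf B_n$ exactly when its dual satisfies $(*_n)$ (Urquhart [6]).
* The type of a problem can be computed from the homomorphisms of the algebra it presents into finitely presented projective algebras (Ghilardi [3]).

Thus a solvable problem is an $n$-poset $X$. A *unifier* is a morphism $v:W\to X$ with $W$ projective. We write $v\preccurlyeq u$ if $v=u\psi$ for some morphism $\psi$. A *minimal complete set* is a set of pairwise incomparable unifiers such that every unifier is below one of them. The *type* of $X$ is the cardinality of such a set, or 0 if there is none. A variety has type 0 if one of its problems does.

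Every member $u$ of a minimal complete set is *maximal*: $u\preccurlyeq r$ implies $r\preccurlyeq u$. Indeed, $r$ is below some member of the set, and that member must be $u$.

### Profiles

Let $P_n(A)$ be the poset of nonempty subsets of $A$ of size at most $n$.

A *profile* of $X$, with nonempty *base* $A\subseteq\min X$, is a monotone map
$$t:P_n(A)\to X\qquad\text{with}\qquad s(t(S))=S\ \text{ for all }S.$$
Write $f\le t$ if the base of $f$ is contained in that of $t$ and $f(S)\le t(S)$ wherever $f$ is defined. The profiles form a finite poset. Put
$$X_t=\{x\in X: s(x)\subseteq A,\ x\le t(s(x))\}.$$
Then $f\le t$ exactly when all values of $f$ lie in $X_t$.

A *cell* is a profile whose base has size at most $n$. For a cell $f$ with base $S$, put
$$I(f)=\{x\le f(S): x\ge f(T)\text{ for all nonempty }T\subsetneq S\}.$$
This poset has top $f(S)$, and all its elements have support $S$. Consider two conditions on $X$.

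> **(L)** $I(f)$ is a lattice for every cell $f$.
>
> **(U)** Let $t$ be a maximal profile, $f\le t$ a cell with base $S$, and $x$ an element with support $S$. If $x\ge f(T)$ for all nonempty $T\subseteq S$ with $|T|<n$, then $x\le t(S)$.

For $n=1$, condition (L) says that every principal down-set ${\downarrow}x$ is a lattice.

**Theorem 1.** *Let $X$ be an $n$-poset.*

1. *For $n=1$, the type of $X$ is 1 if (L) holds, and 0 otherwise.*
2. *For $2\le n<\omega$, the type of $X$ is the number of maximal profiles if (L) and (U) hold, and 0 otherwise.*
3. *For $n=\omega$, the type of $X$ is the number of maximal profiles if (L) holds, and 0 otherwise.*

In particular, the type is computable and is never infinite.

**Corollary 2.** *$\mathbf B_0$ has type 1, and $\mathbf B_n$ has type 0 for $1\le n\le\omega$.*

*Proof.* Ghilardi's poset $G$, given by $p<a,b<c,d<y$, is not a lattice. It equals $I(f)$ for the cell $\{p\}\mapsto y$, so (L) fails. ∎

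### Elementary facts about projective posets

In a projective poset $Z$, a nonempty family whose supports have a union of size at most $n$ has a join, and this union is its support. This follows from $(*_n)$ by induction. Consequently:

* Every nonempty family with an upper bound has a join.
* For $U\in P_n(\min Z)$ there is a greatest element $\top(U)$ with support contained in $U$. Its support is $U$, and it is monotone in $U$.

Lattices are projective. So is $P_n(A)$, where we identify $\{p\}$ with $p$. So is the product of a projective poset with a lattice.

Given projective $Z$ and $W$, adjoin to each a new bottom $\bot$ with $s(\bot)=\emptyset$, leaving the other supports unchanged. Put
$$Z*W=\{(z,w):1\le |s(z)|+|s(w)|\le n\},$$
ordered coordinatewise. The support of $(z,w)$ is the disjoint union of $s(z)$ and $s(w)$, and the joins required by $(*_n)$ exist coordinatewise. So $Z*W$ is projective, and $z\mapsto(z,\bot)$ and $w\mapsto(\bot,w)$ are morphisms. Call a pair *mixed* if neither coordinate is $\bot$.

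We write $[N]=\{1,\dots,N\}$, and $\mathcal P(E)$ for the power set of $E$.

## 3. The conditions are necessary

The method is easiest to see for $G$, where it gives the following direct proof of type 0.

Suppose $u:Z\to G$ is a maximal unifier, and let $v:W\to G$ be any unifier. Sending mixed pairs to $y$ extends $u$ and $v$ to a unifier on $Z*W$. By maximality, $v=u\psi$ for some morphism $\psi$. Now take $N>|Z|$ and $W=\mathcal P(\{a_1,b_1,\dots,a_N,b_N\})$. Let $v$ send
$$\emptyset\mapsto p,\quad \{a_i\}\mapsto a,\quad \{b_i\}\mapsto b,\quad \{a_i,b_i\}\mapsto c,\quad \{a_i,b_j\}\mapsto d\ \ (i\ne j),$$
and all other sets to $y$. Then $\psi\{a_i\}=\psi\{a_j\}$ for some $i\ne j$. Hence $a,b\le u(\psi\{a_i\}\vee\psi\{b_i\})\le c,d$, which is impossible.

### Lifting

It is convenient to drop the requirement that minimal elements go to minimal elements. A *weak morphism* is a monotone map $v:W\to X$ for which there is a map $\bar v:\min W\to\min X$ with
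$$s(v(w))=\bar v(s(w))\quad\text{for all }w.$$
Profiles are weak morphisms. A *lift* of $v$ through a unifier $u:Z\to X$ is a weak morphism $\psi:W\to Z$ with $u\psi=v$. Comparing supports gives $u\bar\psi=\bar v$.

If $W$ is projective, $v$ gives a unifier $v^\sharp:W\times\{0<1\}\to X$: put $v^\sharp(w,i)=\bar v(w)$ if $(w,i)$ is minimal, and $v^\sharp(w,i)=v(w)$ otherwise. If $v^\sharp=u\varphi$ for a morphism $\varphi$, then $\varphi(\cdot,1)$ is a lift of $v$.

**Lemma 3.** *Suppose $X$ has nonzero type, and let $t$ be a profile. There is a unifier $u:Z\to X$ with the following property. If $W$ is projective and $v:W\to X$ is a weak morphism with $v(w)\in X_t$ whenever $|s(w)|<n$, then $v$ lifts through $u$.*

*Proof.* Choose a maximal unifier $u\succcurlyeq t^\sharp$ and a lift $\tau$ of $t$. Note that $|s(\tau(S))|\le|S|$.

Let $v$ be as stated. The hypothesis passes to $v^\sharp$, so we may assume that $v$ is a unifier. Define $r:Z*W\to X$ by $r(z,\bot)=u(z)$, $r(\bot,w)=v(w)$ and, on mixed pairs,
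$$r(z,w)=u\bigl(z\vee\tau(S)\bigr),\qquad\text{where } S=s(v(w)).$$
For a mixed pair we have $|s(w)|<n$, so $v(w)\in X_t$ and $\tau(S)$ is defined. The join exists because $|s(z)|+|S|\le|s(z)|+|s(w)|\le n$.

The map $r$ is monotone on mixed pairs. Also $r(z,w)\ge u(z)$ and $r(z,w)\ge t(S)\ge v(w)$. So $r$ is monotone. Finally,
$$s(r(z,w))=s(u(z))\cup S=u(s(z))\cup v(s(w)).$$
Thus $r$ is a unifier with $u,v\preccurlyeq r$. Maximality gives $v\preccurlyeq r\preccurlyeq u$. ∎

The point is that $Z$ is fixed while $W$ may be arbitrarily large.

### Two pigeonhole arguments

**Lemma 4.** *If $X$ has nonzero type, then (L) holds.*

*Proof.* Let $f$ be a cell with base $S$, and put $I=I(f)$ and $y=f(S)$. Take $u:Z\to X$ from Lemma 3 with $t=f$.

**Claim.** Let $E$ be a finite set disjoint from $S$, with $k=|S|+|E|\ge2$. Let $h:\mathcal P(E)\to I$ be monotone with $h(E)=y$. If $c,d\in I$ are upper bounds of $\{h(F):F\subsetneq E\}$, then so is some $e\in I$ with $e\le c,d$.

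We may assume $c\ne d$. Put $D=S\cup E$. For $T\subseteq D$ meeting $S$, let
$$q(T)=\begin{cases}h(T\cap E)&\text{if }S\subseteq T,\\ f(T\cap S)&\text{otherwise.}\end{cases}$$
Then $q$ is monotone, and $q(T)$ is an element of $X_f$ with support $T\cap S$. Moreover $q(T)\le c,d\le q(D)$ for $T\ne D$.

Regard the projective poset
$$W=P_n(S\times[N])\times\mathcal P(E\times[N])$$
as a family of subsets of $D\times[N]$, and let $\pi$ be the projection to $D$. A *transversal* is a subset that $\pi$ maps bijectively onto $D$. A *face* is a member of $W$ properly contained in a transversal. There are $N^k$ transversals, all in $W$, and at most $2^kN^{k-1}$ faces.

For each colouring $\chi$ of the transversals by $c$ and $d$, define $v_\chi:W\to X$ by
$$v_\chi(U)=\begin{cases}\chi(U)&\text{if $U$ is a transversal},\\ q(\pi U)&\text{otherwise.}\end{cases}$$
The transversals form an antichain. Their faces have values below $c$ and $d$, and their proper supersets have value $y$. So $v_\chi$ is monotone. Since $v_\chi(U)$ lies in $X_f$ and has support $\pi U\cap S$, Lemma 3 gives a lift $\psi_\chi$.

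Choose $N$ so large that
$$2^{N^k}>|Z|^{2^kN^{k-1}}.$$
Then two different colourings $\chi,\chi'$ have lifts that agree on all faces. Let $U$ be a transversal on which the colourings differ. It contains a face, since $k\ge2$. The elements $\psi_\chi(V)=\psi_{\chi'}(V)$, for faces $V\subset U$, are bounded by both $\psi_\chi(U)$ and $\psi_{\chi'}(U)$. So they have a join $z$, and $e=u(z)$ satisfies $e\le c,d$.

Also $e\ge q(T)$ for every $T\subsetneq D$ meeting $S$. Taking $T\subsetneq S$ shows $e\in I$, and taking $T=S\cup F$ shows $e\ge h(F)$. This proves the claim.

Now $I$ has a least element $o$. This is clear if $|S|=1$. Otherwise the claim with $E=\emptyset$ shows that any two elements of $I$ have a lower bound in $I$.

Next let $a,b\le c,d$ in $I$. Apply the claim with $|E|=2$ and with $h$ taking the values $o,a,b,y$. It gives $e\in I$ with $a,b\le e\le c,d$. So the lower bounds of any $c,d\in I$ form a nonempty finite directed set, which has a greatest element. A finite poset with a top and binary meets is a lattice. ∎

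**Lemma 5.** *If $2\le n<\omega$ and $X$ has nonzero type, then (U) holds.*

*Proof.* Let $t,f,S,x$ be as in (U), and let $A$ be the base of $t$. Take $u:Z\to X$ from Lemma 3, and put $N=n|Z|^{|A|}$.

Let $\pi:A\times[N]\times[N]\to A$ be the projection, and call the sets $S\times\{i\}\times[N]$ *blocks*. On $P_n(A\times[N]\times[N])$ define
$$v(U)=\begin{cases}
t(\pi U)&\text{if $U$ lies in no block},\\
x&\text{if $U$ lies in a block, $|U|=n$ and $\pi U=S$},\\
f(\pi U)&\text{otherwise.}
\end{cases}$$

To check monotonicity, let $U\subsetneq U'$, so that $|U|<n$. If $U$ lies in no block, neither does $U'$. Otherwise $v(U)=f(\pi U)$, which is below each possible value of $v(U')$. Moreover $s(v(U))=\pi U$, and $v(U)\in X_t$ when $|U|<n$. So $v$ has a lift $\psi$.

Each pair $(i,j)$ gives a map $\sigma_{ij}=\bar\psi(\cdot,i,j):A\to\min Z$, and there are at most $N/n$ such maps. So for each $i$, some map occurs at least $n$ times among $\sigma_{i1},\dots,\sigma_{iN}$. Since $N>N/n$, the same map $\sigma$ has this property for two different indices $i,i'$. Put
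$$B=A\times\{(l,j):\sigma_{lj}=\sigma\},\qquad t'(T)=u(\top(\sigma T))\quad\text{for }T\in P_n(A).$$
As $u\sigma$ is the identity on $A$, the map $t'$ is a profile. For $U\in P_n(B)$, the support of $\psi(U)$ is $\sigma(\pi U)$, and therefore
$$v(U)\le t'(\pi U).\tag{1}$$

Every $T\in P_n(A)$ equals $\pi U$ for some $U\in P_n(B)$ that uses both indices $i,i'$; we can take $|U|=\max(|T|,2)$. Such a $U$ lies in no block, so (1) gives $t\le t'$. By maximality, $t=t'$.

Finally, the $i$th block contains an $n$-element set $U\subseteq B$ with $\pi U=S$. For this set, (1) gives $x\le t(S)$. ∎

## 4. The conditions are sufficient

For a profile $t$, let $C_t$ be the poset of cells $f\le t$. Its minimal elements are the cells $\{p\}\mapsto p$, which we identify with the points $p$ of the base of $t$. The support of a cell in $C_t$ is then its base. So
$$\varepsilon_t:C_t\to X,\qquad \varepsilon_t(f)=f(\text{base of }f),$$
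is a morphism of $n$-posets. Its image lies in $X_t$ and contains every value of $t$.

**Lemma 6.** *Assume (L). Then $\varepsilon_t$ is a unifier, and $v\preccurlyeq\varepsilon_t$ for every unifier $v$ with image in $X_t$.*

*Proof.* Let $f_1,f_2\in C_t$ have bases with union $S$, where $|S|\le n$. For nonempty $T\subseteq S$ we define $e(T)$ by recursion on $|T|$. It is the least $x\le t(T)$ that lies above $e(T')$ for all nonempty $T'\subsetneq T$, and above each $f_i(T)$ that is defined.

To see that this element exists, let $g$ be $e$ or an $f_i$ defined at $T$, and put
$$J(g)=\{x\le t(T):x\ge g(T')\text{ for all nonempty }T'\subsetneq T\}.$$
This is $I(g')$ for the cell $g'$ that agrees with $g$ on proper subsets of $T$ and has $g'(T)=t(T)$. So it is a lattice. These lattices are up-sets of ${\downarrow}t(T)$, and $J(e)\subseteq J(f_i)$.

Start with the least element of $J(e)$, and join it in turn with each defined $f_i(T)$, computing in $J(f_i)$. The result is the required least element. It lies in $J(e)$, so its support is $T$.

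Thus $e\in C_t$ is an upper bound of $f_1,f_2$ with base $S$. By induction on $|T|$, every upper bound $g\in C_t$ satisfies $e(T)\le g(T)$. Hence $e=f_1\vee f_2$, and $C_t$ is projective.

Now let $v:W\to X$ be a unifier with image in $X_t$. For $w\in W$ and nonempty $T\subseteq s(v(w))$, put
$$w_T=\bigvee\{w'\le w:s(v(w'))\subseteq T\},\qquad \hat v(w)(T)=v(w_T).$$
The family being joined contains a minimal preimage of each point of $T$, so $v(w_T)$ has support exactly $T$. Also $w_T$ is monotone in both $w$ and $T$. Hence $\hat v(w)$ is a cell in $C_t$ with base $s(v(w))$, and $\hat v$ is monotone.

On minimal elements $\hat v$ agrees with $v$, so $\hat v$ is a morphism. Since $w_T=w$ for $T=s(v(w))$, we have $\varepsilon_t\hat v=v$. ∎

**Lemma 7.** *Suppose that $n=\omega$, or that $2\le n<\omega$ and (U) holds. Then every unifier $v:W\to X$ has image in $X_t$ for some maximal profile $t$.*

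*Proof.* Put $A=v(\min W)$, and $h(U)=v(\top(U))$ for $U\in P_n(\min W)$. The map $h$ is monotone, and $h(U)$ has support $v(U)$. Each $v(w)$ lies below $h(s(w))$ and has the same support. So it suffices to place all values of $h$ in $X_t$.

If $n=\omega$, take any maximal $t$ above the profile $S\mapsto h(v^{-1}(S)\cap\min W)$ with base $A$.

Let $n$ be finite. A *section* is a map $\sigma:A\to\min W$ with $v\sigma$ the identity. It gives a profile $f_\sigma(S)=h(\sigma S)$. Choose a maximal profile $t$ above one of these, and call $\sigma$ *good* if $f_\sigma\le t$. Applying (U) to the restriction of $f_\sigma$ to the base $v(U)$ gives:
$$\text{if $\sigma$ is good and }\sigma(v(U))\subseteq U,\text{ then }h(U)\in X_t.\tag{2}$$

Let a section $\sigma'$ differ from a good section $\sigma$ at one point, and let $S\in P_n(A)$.

* If $|S|<n$, then $U=\sigma S\cup\sigma'S$ has size at most $n$. So (2) gives $f_{\sigma'}(S)\le h(U)\le t(S)$.
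* If $|S|=n$, consider the cell that agrees with $f_{\sigma'}$ on proper subsets of $S$ and has value $t(S)$ at $S$. By the first case it is below $t$. So (U) gives $f_{\sigma'}(S)\le t(S)$.

Thus $\sigma'$ is good, and it follows that all sections are good. Every $U$ contains $\sigma(v(U))$ for some section $\sigma$, so (2) finishes the proof. ∎

**Proof of Theorem 1.** Lemmas 4 and 5 give all the type 0 assertions. Suppose now that the stated conditions hold.

Let $n\ge2$. By Lemmas 6 and 7, every unifier is below some $\varepsilon_t$ with $t$ maximal. If $\varepsilon_t\preccurlyeq\varepsilon_{t'}$, then all values of $t$ lie in $X_{t'}$, so $t\le t'$ and hence $t=t'$. These unifiers therefore form a minimal complete set.

Let $n=1$. The projective 1-posets are exactly the disjoint unions of lattices. So the natural map $\bigsqcup_{x\in X}{\downarrow}x\to X$ is a unifier. Any unifier $v$ factors through it: a component with top $w$ is mapped by $v$ into ${\downarrow}v(w)$, with bottom going to bottom. So the type is 1. ∎

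## 5. Comparison with Theorems 7.5 and 8.8 of [2]

Let $2\le n\le\omega$. We recall the definitions of [2]. Let $Y\subseteq X$ contain the supports of its elements, and write $Y_S=\{x\in Y:s(x)=S\}$.

* $Y$ is *$\omega$-connected* ("connected" in [2]) if any $x,x'\in Y$ have an upper bound in $Y$ with support $s(x)\cup s(x')$.
* For finite $n$, $Y$ is *$n$-connected* if, for every $S\in P_n(\min Y)$, the set $Y_S$ is nonempty and, when $|S|<n$, has a connected comparability graph.

The two theorems assert type 0 whenever some maximal $n$-connected set fails $(*_n)$.

**Example 8.** Let $X=\{p,q,a,b,c,d,y\}$, with order generated by
$$p<a,b<c<y,\qquad a,b,q<d<y.$$
This is $G$ with one new minimal element $q$ placed below $d$. The sets $X_S$ are the diamond $\Diamond=\{p,a,b,c\}$, the singleton $\{q\}$ and the chain $d<y$. So $X$ itself is $n$-connected for every $2\le n\le\omega$. It fails $(*_n)$, since $c$ and $d$ are both minimal upper bounds of $a,b$. Thus [2] assigns it type 0.

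In fact its type is 1. This follows from Theorem 1, but here is an independent check. Define a unifier $u:\Diamond*\{q\}\to X$ by
$$u(x,\bot)=x,\qquad u(\bot,q)=q,\qquad u(c,q)=y,\qquad u(x,q)=d\ \ (x\ne c).$$
Let $v:W\to X$ be any unifier. If $v(w)\ne d$, let $\psi(w)$ be the unique $u$-preimage of $v(w)$.

If $v(w)=d$, let $w^*$ be the join of all $w'\le w$ with $v(w')\in\Diamond$. Then $v(w^*)$ has support $\{p\}$ and lies below $d$, so it is $p$, $a$ or $b$. Put $\psi(w)=(v(w^*),q)$.

The map $\psi$ is monotone, because $w^*$ increases with $w$ and lies above every $w'\le w$ that is mapped into $\Diamond$. It respects supports, and $u\psi=v$. So $u$ is a most general unifier. ∎

The gap in [2] is in the proofs of Lemmas 7.4 and 8.7. They assume that if $a,b$ have no join, this is already visible among the upper bounds with support $s(a)\cup s(b)$. In the example, $c$ is the least such bound, but $c\not\le d$.

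Part (a) below is the finite-type half of Theorems 7.5 and 8.8. Part (c) contains Lemmas 7.1–7.3 and 8.1–8.6 of [2].

**Proposition 9.** *Let $2\le n\le\omega$.*

*(a) If all maximal $n$-connected sets satisfy $(*_n)$, then the type of $X$ is their number.*

*(b) For $n=\omega$, the map $t\mapsto X_t$ is a bijection from maximal profiles to maximal $\omega$-connected sets. So any nonzero type equals the number of these sets.*

*(c) Let $Y$ be a maximal $n$-connected set, let $a,b\in Y$, and let $S=s(a)\cup s(b)$ have size $k\le n$. Suppose that $Y$ satisfies $(*_{k-1})$ and that $\{x\in Y_S:x\ge a,b\}$ has no least element. Then $X$ has type 0.*

*Proof.* (a) We show that the image $Y$ of a unifier $v$ is $n$-connected. For $n=\omega$, the element $v(w\vee w')$ is the required bound of $v(w)$ and $v(w')$.

For finite $n$, the elements $v(\bigvee\sigma S)$, with $\sigma$ a section, lie in $Y_S$, and each element of $Y_S$ is above one of them. If $|S|<n$ and $\sigma,\sigma'$ differ at one point, the two corresponding elements are below $v(\bigvee(\sigma S\cup\sigma'S))\in Y_S$. So $Y_S$ is connected.

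Every unifier therefore factors through the inclusion of a maximal $n$-connected set. These inclusions are unifiers by hypothesis, and they are incomparable because their images are.

(b) Each $X_t$ is $\omega$-connected, and $X_t\subseteq X_{t'}$ exactly when $t\le t'$. Conversely, let $Y$ be nonempty and $\omega$-connected. For nonempty $S\subseteq\min Y$, the directed set $\{x\in Y:s(x)\subseteq S\}$ has a greatest element $t(S)$, whose support is $S$. This defines a profile with $Y\subseteq X_t$, and (b) follows.

(c) Suppose the type is nonzero. Put $Y'=\{x\in Y:s(x)\subseteq S\}$. For $x\in Y'$ and nonempty $T\subseteq s(x)$, let $\hat x(T)$ be the greatest element of
$$\{x'\in Y:x'\le x,\ s(x')\subseteq T\}.$$
It is $x$ if $T=s(x)$, and it exists by $(*_{k-1})$ otherwise. Then $\hat x$ is a cell with values in $Y'$, and it is monotone in $x$.

We first find a profile $t$ with $Y'\subseteq X_t$. For $n=\omega$, use (b) to write $Y=X_t$. For finite $n$, choose $z\in Y_S$ and a maximal profile $t\ge\hat z$. For $x\in Y_S$, let $g_x$ be the cell with $g_x(S)=x$ and $g_x(T)=\bigvee_YT$ for nonempty $T\subsetneq S$. Since $g_z\le\hat z\le t$, we have $g_x\le t$ whenever $x\in Y_S\cap X_t$.

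Applying (U) to restrictions of $g_z$ gives $Y_T\subseteq X_t$ for $T\subsetneq S$, and also for $T=S$ if $k=n$. If $k<n$, applying (U) to the cells $g_x$ shows that $Y_S\cap X_t$ is an up-set of $Y_S$. It is also a down-set and contains $z$, so by connectedness it is all of $Y_S$. Hence $Y'\subseteq X_t$.

All the cells $\hat x$ now lie in $C_t$, which is projective by Lemmas 4 and 6. The element $e=\varepsilon_t(\hat a\vee\hat b)$ has support $S$. It lies above $a,b$ and below each of their upper bounds in $Y_S$.

Finally, $e\in Y$. For $n=\omega$ this holds because $Y=X_t$. For finite $n$, the relations $z\le t(S)\ge e$ show that $Y\cup\{t(S),e\}$ is $n$-connected, so it equals $Y$. Thus $e$ is the least element of $\{x\in Y_S:x\ge a,b\}$, a contradiction. ∎
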